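\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\overline{M}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\pf}{\noindent\textsc{Proof:} }

\title[Multiple covers of nodal curves]{Multiple covers of rational curves with any number of nodes in Calabi-Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

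\begin{abstract}
We determine what a rigid nodal rational curve in a Calabi-Yau threefold contributes, through its multiple covers, to the Gromov-Witten invariants.
\begin{enumerate}
\item In genus 0 we give a closed formula for every degree and any number of nodes and components. The rigidity hypothesis holds when the normal data of the curve are very general, and the resulting instanton numbers are integers.
\item For one node we prove the formula in all genera conjectured by Bryan, Katz and Leung, provided the normal bundle becomes trivial on the normalization. An example on a quintic shows that the proviso cannot be dropped, even in genus 0.
\end{enumerate}
An irreducible curve with two or more nodes is never rigid in positive genus and degree at least 12. So the two formulas cover every case in which an irreducible nodal rational curve can be rigid in all degrees.
\end{abstract}

\maketitle

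\section{Motivation and Results}

The instanton numbers $n_\beta$ of a Calabi-Yau threefold are extracted from its genus 0 Gromov-Witten invariants by the relation
\begin{equation}\label{eq:inst}
N_{0,\beta}=\sum_{k|\beta}\frac{n_{\beta/k}}{k^{3}}.
\end{equation}
Ionel and Parker \cite{IP} proved that they are integers. To know what they count, one needs the contribution of each rational curve together with its multiple covers. For a smooth $(-1,-1)$ curve this is $d^{-3}$ in degree $d$ (see \cite{CK}), and Faber and Pandharipande \cite{FP} found the answer in all genera. Nodal curves also have to be dealt with, since the general quintic threefold contains plane quintics with six nodes \cite{Va}.

Bryan, Katz and Leung \cite{BKL} obtained the genus 0 formula $\sum_{k|d}k^{-3}$ for a curve with one node. They left two problems open. One is a conjectural formula for one node in higher genus \cite[Conjecture 1.6]{BKL}. The other is the case of several nodes, where their method stops at degree five and no formula was proposed \cite[Remark 3.4]{BKL}. Later, Toda \cite{To} reduced the analogous problem for sheaves to trees of rational curves and solved it for one node, and Bryan and Pandharipande \cite{BP3} solved the local theory of smooth curves. We know of no earlier solution to either problem, and we treat both here.

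Throughout, $Y$ is a smooth complex projective 3-fold and $C\subset Y$ is a \emph{nodal rational curve}: a connected singular curve whose singularities are nodes and whose components $C_v$ are rational. The only Calabi-Yau condition we impose is $K_Y|_C\cong\cO_C$. We write $\nu$ for the normalization of $C$ and $\N$ for its normal bundle. The notion of rigidity we use is the following.

\begin{defn}[cf. \cite{BP1}]
Let $\beta=\sum d_v[C_v]$ be a nonzero effective class on $C$. The curve $C$ is \emph{$(\beta,g)$-rigid} if the closed substack $\M_g(C,\beta)$ of $\M_g(Y,\beta)$ is also an open substack. The degree of the virtual class of $\M_g(Y,\beta)$ on this substack is the \emph{contribution} $N_{g,\beta}$ of $C$. For irreducible $C$ we write $d$ in place of $d[C]$.
\end{defn}

Let $s_{\lambda/\eta}(\bq)$ be the skew Schur function evaluated at $\bq=(q^{1/2},q^{3/2},\dots)$. It is a rational function of $q^{1/2}$. Put
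\[
R_{\lambda\mu}=\sum_{\eta}\frac{s_{\lambda/\eta}(\bq)\,s_{\mu/\eta}(\bq)}{s_\lambda(\bq)\,s_\mu(\bq)},
\qquad
Z_C=\sum_{(\lambda_v)}\ \prod_v s_{\lambda_v}(\bq)^2\,Q_v^{|\lambda_v|}\prod_{\text{nodes}}R_{\lambda_v\lambda_{v'}} .
\]
The last sum is over all assignments of a partition to each component, and $v,v'$ label the components, possibly equal, that carry the two branches of a node. Our main result is this formula.

\begin{thm}\label{thm:main}
If a nodal rational curve $C\subset Y$ is $(\beta,0)$-rigid, then
\begin{equation}\label{eq:main}
N_{0,\beta}=\lim_{q\to1}\ (1-q)^2\,[Q^\beta]\log Z_C .
\end{equation}
The right side has the form (\ref{eq:inst}), with integers $n_\beta$ that depend only on the dual graph of $C$. In particular, an irreducible $(d,0)$-rigid curve with $\delta$ nodes contributes
\[
\lim_{q\to1}\ (1-q)^2\,[Q^d]\log\sum_\lambda Q^{|\lambda|}s_\lambda(\bq)^{2-2\delta}\Big(\sum_{\eta\subset\lambda}s_{\lambda/\eta}(\bq)^2\Big)^{\delta}.
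\]
\end{thm}

Next we say when the hypothesis holds. By adjunction $\det\N\cong\omega_C$. At a node $p$, the image of $T_pY$ in the fibre $\N_p$ is a line $L_p$. We call a rank two bundle on $C$ with determinant $\omega_C$, together with a line in the fibre at each node, \emph{normal data}.

\begin{thm}\label{thm:rigid}
Let $C$ be a nodal rational curve.
\begin{enumerate}
\item Any two normal data on $C$ lie in a family with irreducible base, and all normal data occur for some $C\subset Y$. For each $\beta$ there is a nonempty Zariski open condition on the normal data which implies $(\beta,0)$-rigidity. Thus a curve with very general normal data is $(\beta,0)$-rigid for all $\beta$.
\item If $C$ is irreducible with at least two nodes, $g\geq1$ and $d\geq12$, then $C$ is not $(d,g)$-rigid in any $Y$.
\end{enumerate}
\end{thm}

For irreducible curves in positive genus, this leaves the case of one node. In \cite{BKL} a curve is called \emph{super-rigid} if no local immersion of a nodal curve onto it has a nonzero first order deformation as a stable map to $Y$.

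\begin{thm}\label{thm:one}
Let $C\subset Y$ be an irreducible super-rigid rational curve with one node, and suppose that $\nu^*\N$ is trivial. Then $C$ is $(d,g)$-rigid for all $d$ and $g$, and
\[
\sum_{g\geq0}N_{g,d}\,\hbar^{2g-2}=\sum_{k|d}\frac1k\left(\frac{1}{(2\sin(k\hbar/2))^{2}}+1\right).
\]
\end{thm}

This is the formula of \cite[Conjecture 1.6]{BKL}. The hypothesis on $\nu^*\N$ is an open condition, and it does not appear in \cite{BKL}. The only other splitting type allowed by super-rigidity is $\cO(1)\oplus\cO(-1)$, and it has to be excluded.

\begin{thm}\label{thm:ex}
There is a smooth quintic threefold containing a super-rigid nodal plane cubic $C$ for which the genus 0, degree 4 covers of $C$ do not contribute $\sum_{k|4}k^{-3}$. Either they fail to form an open subset of the moduli space, so that no contribution is defined, or their contribution is strictly larger.
\end{thm}

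So Theorem 1.2 and Conjecture 1.6 of \cite{BKL} both need the extra hypothesis. It is used tacitly in \cite[Lemma 3.1]{BKL}, where a chain of $(-1,-1)$ curves is taken to be an $A_n$ configuration in a smooth surface. For $n\geq3$ this forces $\nu^*\N$ to be trivial.

Our method has three steps. A residue computation gives a criterion for rigidity in terms of the normal data. Under this criterion we deform $Y$ to the normal cone of $C$, and obtain a formula in every genus in which the local theories of \cite{BP3} are joined by an explicit factor at each node (Proposition \ref{prop:glue}). In genus 0 this formula depends on the torus weights only through their ratio, so we can pass to the weights for which it is solved by Schur functions. Along the way we replace $Y$ by a more convenient 3-fold with the same moduli space and virtual class. Bryan and Leung \cite{BL} used this device for $K3$ surfaces.

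We do not compute the contributions of curves that are not rigid. We also do not decide whether the six-nodal plane quintics on a very general quintic threefold are rigid in every degree, as their normal data are special.

Section \ref{sec:rigid} studies rigidity and proves Theorem \ref{thm:rigid}. Section \ref{sec:degen} carries out the degeneration and proves Theorems \ref{thm:main} and \ref{thm:one}. Section \ref{sec:ex} evaluates the formula in examples and proves Theorem \ref{thm:ex}.

\section{The neighborhood of a nodal curve and its rigidity}\label{sec:rigid}

At a node $p$ choose analytic coordinates on $Y$ in which $I_C=(xy,z)$. We record a local section of $\N$ by its values $(u,w)$ on the generators $(xy,z)$. Then $L_p=\{u=0\}$.

Let $f:\Sigma\to C$ be a nonconstant map from a connected nodal curve. A \emph{junction} is a connected component $D$ of the set $f^{-1}(p)$, for a node $p$. Each noncontracted branch of $\Sigma$ meeting $D$ covers the $x$-axis or the $y$-axis. Let $a_D$ and $b_D$ be the total local degrees of the branches of these two kinds. A section $\sigma$ of $f^*\N$ has a constant value $\sigma(D)\in\N_p$ on $D$.

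\begin{defn}
A section $\sigma\in H^0(\Sigma,f^*\N)$ is \emph{balanced} if $\sigma(D)\in L_p$ at every junction with $a_D\neq b_D$. Normal data are \emph{linearly $(\beta,g)$-rigid} if no $f\in\M_g(C,\beta)$ has a nonzero balanced section.
\end{defn}

Contracting unstable components of $f$ does not change its balanced sections. If $f$ is a local immersion, its normal bundle is the subsheaf of $f^*\N$ where $u=0$ at the smooth points of $\Sigma$ lying over nodes. In that case the balanced sections are exactly the first order deformations of $f$.

\begin{lem}\label{lem:bal}
Suppose that $\M_g(C,\beta)\to\M_g(Y,\beta)$ is not an isomorphism near $f$. Then $f$ has a nonzero balanced section $\sigma$ with the following further property:
\begin{itemize}
\item[$(*)$] $u$ is divisible by $x$ near each junction with $b_D=0$, and by $y$ near each junction with $a_D=0$.
\end{itemize}
In particular, linear $(\beta,g)$-rigidity implies $(\beta,g)$-rigidity.
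\end{lem}

\pf Some deformation $F:\Sigma_A\to Y$ of $f$ over a local Artin ring $A$ does not factor through $C$. Passing to a quotient of $A$, we may assume that it does factor through $C$ modulo a one-dimensional ideal $\C j$. Then $F^*$ maps $I_C$ to $j\cO_{\Sigma_A}\cong\cO_\Sigma$, which gives a nonzero section $\sigma$ of $f^*\N$. Near a junction $D$ we have $xy=ju$ on $\Sigma_A$.

Let $U$ be the component containing $D$ of the preimage of a small closed ball about $p$. Its boundary consists of circles covering a circle in the $x$-axis with total degree $a_D$, and circles covering one in the $y$-axis with total degree $b_D$. The form $y\,dx$ is a section of $\omega_{\Sigma_A/A}$ over $U$, so its integral over $\partial U$ is zero. (Apply Stokes' theorem away from the nodes. At a node $\xi\eta=\epsilon$, the integrals of $\phi\,d\xi/\xi=-\phi\,d\eta/\eta$ over the two small circles cancel.)

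On circles of the first kind $y\,dx=ju\,dx/x$. On those of the second kind $y\,dx=j\,du-ju\,dy/y$. Hence
\[
0=\frac1{2\pi i}\int_{\partial U}y\,dx=j\,(a_D-b_D)\,u(D),
\]
and $\sigma$ is balanced.

If $b_D=0$, multiplication by $x$ is injective on $H^0(U,\cO_\Sigma)$, because a function killed by $x$ vanishes on the noncontracted branches and is constant on $D$. By flatness it is also injective on $H^0(U,\cO_{\Sigma_A}/j)$. Therefore $y=jy_1$ for some $y_1$, and $u=xy_1$. The case $a_D=0$ is symmetric. \qed

\subsection{The case of genus 0.}

\begin{lem}\label{lem:open}
In an algebraic family of normal data on $C$, linear $(\beta,g)$-rigidity is a Zariski open condition.
\end{lem}

\pf Stable maps with a nonzero section of $f^*\N$, up to scale, form a stack that is proper over the base of the family. The balanced locus is constructible, so it is enough to show that it is closed in the classical topology.

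Let $(f_n,\sigma_n)\to(f,\sigma)$ with $\sigma_n$ balanced, and let $D$ be a junction of $f$. Let $D'$ run over the junctions of $f_n$ near $D$. Counting preimages of a point on each axis gives $\sum a_{D'}=a_D$ and $\sum b_{D'}=b_D$. The values $u_n(D')$ tend to $u(D)$. So $(a_D-b_D)u(D)=\lim\sum(a_{D'}-b_{D'})u_n(D')=0$. \qed

\medskip
Choose a smooth point $c_v$ of $C$ on each component, and define normal data by
\begin{equation}\label{eq:model}
\N=\Big\{(\theta,w)\in\omega_C\big(\textstyle\sum c_v\big)\oplus\cO_C:\ \Res_{c_v}\theta=w(c_v)\text{ for all }v\Big\},\quad L_p=\{\theta=0\}.
\end{equation}
This bundle is an extension of $\cO_C$ by $\omega_C$.

\begin{prop}\label{prop:model}
The data (\ref{eq:model}) are linearly $(\beta,0)$-rigid for every $\beta$.
\end{prop}

\pf Let $\sigma=(\theta,w)$ be a balanced section on a curve $\Sigma$ of genus 0. The function $w$ is constant. On each noncontracted component, $\theta$ defines a meromorphic 1-form with at most simple poles, which lie over the $c_v$ and the nodes. The residues over $c_v$ add up to $d_vw$. The residues at the points of a junction $D$ add up to $a_D-b_D$ times the residue of $\theta(D)$ along the $x$-axis, and this product is zero. The residue theorem gives $w\sum d_v=0$, so $w=0$.

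Form the graph whose vertices are the junctions and the noncontracted components, with an edge for each point where a junction meets such a component. It is a tree, because $\Sigma$ has genus 0. The residues are numbers on its edges whose sum at each vertex is zero. Removing leaves one at a time shows that they all vanish. So $\theta$ is a holomorphic form on each noncontracted component, and is therefore zero. Since $\sigma$ is constant on contracted components, $\sigma=0$. \qed

\begin{lem}\label{lem:real}
All normal data on $C$ arise from an embedding of $C$ in a smooth projective 3-fold $Y$, and then $K_Y|_C$ is trivial.
\end{lem}

\pf Let $\mathfrak n$ be the ideal of the nodes. Choose a very ample $H$ with $H^1(\N^\vee\otimes H\otimes\mathfrak n)=0$. Four general sections of $H$ embed $C$ in $\P^3$, with normal bundle $\N_0$. The Euler sequence gives a map $H^{\oplus4}\to\N_0$ with finite cokernel, so $H^1(\N^\vee\otimes\N_0\otimes\mathfrak n)=0$. Hence there is a map $\N\to\N_0$ which is an isomorphism at each node and matches the distinguished lines. Every component contains a node, so this map is injective, with cokernel supported at finitely many smooth points.

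Thus $\N$ is obtained from $\N_0$ in finitely many steps, each of which passes to the sections whose value at a smooth point $c$ lies in a given line. Such a step is realized by blowing up a smooth curve that meets $C$ only at $c$, with tangent direction projecting onto that line. Indeed, if $C=\{y=z=0\}$ and we blow up $\{x=y=0\}$, the new normal bundle is generated by $x\partial_y$ and $\partial_z$. The last assertion follows from adjunction. \qed

\medskip
\noindent\textsc{Proof of Theorem \ref{thm:rigid}(1):} Given two normal data, choose $H$ so that both bundles become globally generated after tensoring with $H$. A general section then vanishes nowhere, so both are extensions of $\omega_C\otimes H$ by $H^{-1}$. These extensions, with all choices of lines, form an irreducible family. The rest follows from Lemmas \ref{lem:bal}, \ref{lem:open}, \ref{lem:real} and Proposition \ref{prop:model}. \qed

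\begin{rem}
The data (\ref{eq:model}) are those of a curve in a $K3$ fibre. Suppose that $C$ is irreducible and lies in a smooth fibre of a map from $Y$ to a curve. Then $\N$ is an extension of $\cO_C$ by $\omega_C$, split at the nodes by the $L_p$. Such objects are classified by $H^1(\omega_C\otimes\mathfrak n)=H^1(\omega_{\P^1})=\C$, and the class is nonzero exactly when the normalization $\P^1\to Y$ has normal bundle $\cO(-1)\oplus\cO(-1)$. In that case the normal data are isomorphic to (\ref{eq:model}), and Theorem \ref{thm:main} applies in every degree.
\end{rem}

\subsection{The case of one node.}
Let $C$ be irreducible with one node $p=\nu(0)=\nu(\infty)$. The bundle $\nu^*\N$ has degree zero, and being balanced imposes two conditions on its sections. If $C$ is super-rigid, then $h^0(\nu^*\N)\leq2$, so $\nu^*\N$ is trivial or is $\cO(1)\oplus\cO(-1)$.

\begin{prop}\label{prop:one}
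If $C$ is super-rigid and $\nu^*\N$ is trivial, then its normal data are linearly $(d,g)$-rigid for all $d$ and $g$.
\end{prop}

\pf The trivialization identifies the fibres at $0$ and $\infty$, which defines $T\in GL(\N_p)$. Let $\sigma\neq0$ be balanced. On a noncontracted component, $\sigma$ has one value $e$ at all points over $0$, and the value $Te$ at all points over $\infty$. Start from a component with $e\neq0$.

If $Te\notin L_p$, then a junction through a point over $\infty$ has $a_D=b_D>0$. So some noncontracted component has the value $Te$ over $0$. Continue in this way, and likewise backwards. There are finitely many components, so either $T^ne=e$ for some $n\geq1$, or $T^ae$ and $T^be$ lie in $L_p$ for some $a\leq0<b$.

In the first case we get a nonzero balanced section on the connected \'etale cover of $C$ of degree $n$. In the second we get one on the locally immersed chain of $b-a$ rational curves. Both contradict super-rigidity. \qed

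\subsection{The failure of rigidity.}
Now let $C$ be irreducible with $\delta$ nodes. The next lemma turns certain sections into deformations, after rational tails are attached.

\begin{lem}\label{lem:tail}
Let $h:E\to\P^1$ be a cover by a smooth connected curve whose ramification points $r_i$ all have index $e\geq2$ and lie over nodes of $C$. Let $\sigma\neq0$ be a section of $h^*\nu^*\N$ which vanishes at the $r_i$ and has $u=0$ at the other points over nodes. Choose integers $m_i\geq e$. Then one can attach to $E$, at each $r_i$, a rational tail of degree $m_i$ over $C$, so that the resulting stable map has a deformation over $A=\C[\epsilon]/\epsilon^e$ that does not factor through $C$. If $u$ has a simple zero at $r_i$, one may instead take $m_i=e-1$.
\end{lem}

\pf Away from the $r_i$, the map $E\to Y$ is an immersion and $\sigma$ is a section of its normal bundle. It determines a first order deformation of this immersion, unique up to unique isomorphism. We regard it as a deformation over $A$, with parameter $\epsilon^{e-1}$.

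Near $r_i$ choose coordinates so that $E$ maps to the $x$-axis by $x=\xi^e$, and so that $y$ restricts on the other branch to an affine coordinate of the normalization. Write $\sigma=(u(\xi),w(\xi))$. Map the curve $\xi\eta=\epsilon$ to $Y$ by
\[
x=\xi^e,\qquad y=\eta^{m_i}+\eta^{e-1}\,\frac{u(\xi)}{\xi},\qquad z=\epsilon^{e-1}w(\xi).
\]
In the case $m_i=e-1$, omit the term $\eta^{m_i}$.

Where $\xi\neq0$ we have $(xy,z)=\epsilon^{e-1}(u,w)$, so this map glues to the deformation above. Where $\eta\neq0$ we have $x=z=0$, and $y$ is a polynomial in $\eta$ of degree $m_i$ with invertible leading coefficient. So the map extends over the whole $\eta$-line, through the normalization of $C$. It does not factor through $C$, since $\sigma\neq0$. \qed

\medskip
\noindent\textsc{Proof of Theorem \ref{thm:rigid}(2):} Choose three of the $2\delta$ points of $\P^1$ over the nodes. The bundle $\nu^*\N$ has degree $2\delta-2$. Its subsheaf defined by $u=0$ at the other $2\delta-3$ points has degree one, so it contains $\cO(1)$.

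Let $h:E\to\P^1$ be the cyclic triple cover branched at the chosen points. Then $E$ has genus one, and $h^*\cO(1)$ has a section vanishing at the three ramification points. Lemma \ref{lem:tail} shows that $C$ is not $(d,1)$-rigid for $d=3+m_1+m_2+m_3$, and this takes every value $d\geq12$. For $g>1$, attach a contracted curve of genus $g-1$ along a section of the deformation. \qed

\medskip
For a related failure of rigidity, for triple covers of smooth curves, see \cite{BP2}.

\section{Relating nodal curves to smooth curves}\label{sec:degen}

\subsection{The components.}
We recall the relative residue theory of \cite{BP3}. Let $X$ be a 3-fold with an action of $(\C^*)^2$ and disjoint invariant divisors $\Delta_1,\dots,\Delta_n$, each a copy of $\C^2$ with weights $t_1,t_2$. Attach power sum variables $\p^{(j)}_m$ to $\Delta_j$. The \emph{series} of $X$ is
\[
\sum_{g,\,\mu^1,\dots,\mu^n}\hbar^{2g-2+\sum\ell(\mu^j)}\ \p^{(1)}_{\mu^1}\cdots\p^{(n)}_{\mu^n}\int_{[\M^\bullet_g(X/\Delta,\,\mu^1,\dots,\mu^n)]^{vir}}1 .
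\]
The domains may be disconnected, but no connected component is contracted. The partitions $\mu^j$ give the contact orders, and in our examples they determine the curve class. The integrals are defined by localization. The series is the exponential of its connected part. To \emph{glue} two divisors means to contract their variables by the pairing
\[
\langle\p_\mu,\p_{\rho}\rangle=\delta_{\mu\rho}\,(t_1t_2)^{\ell(\mu)}\,|\operatorname{Aut}\mu|\prod_i\mu_i .
\]
For $t_1t_2=1$ this is the Hall inner product.

Let $\V^k_n$ be the series of $\cO(k)\oplus\cO\to\P^1$ relative to $n$ fibres, where the torus scales the two summands. By \cite[Theorem 3.2]{BP3}, gluing $\V^k_{n+1}$ to $\V^{k'}_{n'+1}$ gives $\V^{k+k'}_{n+n'}$. By \cite[Section 6]{BP3}, in our normalization,
\begin{equation}\label{eq:cap}
\V^0_2=\exp\sum_{m\geq1}\frac{\p_m\p'_m}{m\,t_1t_2},\qquad
\V^{-1}_1=\exp\sum_{m\geq1}\frac{\gamma_m\p_m}{m\,t_2},\qquad
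\gamma_m=\frac{(-1)^{m-1}}{2\sin(m\hbar/2)} .
\end{equation}
The next lemma is the anti-diagonal solution of \cite[Section 7]{BP3}. We include its derivation to fix the signs. We write $\lambda'$ for the conjugate of $\lambda$.

\begin{lem}\label{lem:vertex}
For $(t_1,t_2)=(i,-i)$ and $q=e^{i\hbar}$,
\[
\V^{n-2}_n=\sum_\lambda s_{\lambda'}(\bq)^{2-n}\prod_{j=1}^n s_\lambda(\p^{(j)}).
\]
\end{lem}

\pf The $m$-th power sum of $\bq$ is $1/(q^{-m/2}-q^{m/2})=(-1)^{m-1}\gamma_m/t_2$. So $\V_1^{-1}=\sum s_{\lambda'}(\bq)s_\lambda(\p)$, by the dual Cauchy identity.

Mumford's relation makes the integrand of $\V^0_n$ equal to $1$. Hence $\V_n^0$ counts covers of $\P^1$ branched only over the $n$ given points. The Frobenius formula gives
\[
\V^0_n=\sum_\lambda h_\lambda^{n-2}\prod_j s_\lambda(\p^{(j)}),\qquad h_\lambda=\hbar^{|\lambda|}\,|\lambda|!/\dim\lambda .
\]
Gluing $\V_1^{-1}$ to $\V_3^0$ shows that $\V_2^{-1}$ acts on $s_\lambda$ by the nonzero scalar $h_\lambda s_{\lambda'}(\bq)$. Thus lowering $k$ by one multiplies the $\lambda$ term by this scalar, and raising $k$ by one divides it by this scalar. \qed

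\subsection{The nodes.}
Consider the family of conics
\[
P=\{X_1X_2=uX_0^2\}\subset\P^2\times\C^2_{u,w},
\]
with its two sections $\Delta_1=\{X_0=X_2=0\}$ and $\Delta_2=\{X_0=X_1=0\}$. Let the first factor of the torus scale $u$ and $X_1$, and let the second scale $w$.

\begin{lem}\label{lem:edge}
The series of $P$ relative to $\Delta_1$ and $\Delta_2$ is
\[
\E=\exp\sum_{m\geq1}\frac1m\left(\frac{\gamma_m}{t_2}(\p_m+\p'_m)+\frac{\p_m\p'_m}{t_1t_2}\right).
\]
\end{lem}

\pf A connected curve in $P$ lies in a fibre, so the moduli space of connected relative maps is proper over $\C^2$. Since $K_P+\Delta_1+\Delta_2$ has degree zero on every complete curve, the virtual dimension is the total number $\ell$ of contact points. We push the virtual class forward to the equivariant Chow group of $\C^2$ in dimension $\ell$. Let $a$ and $b$ be the degrees of the curve on $\Delta_1$ and $\Delta_2$.

If $a\neq b$, the curve lies in a singular conic. The pushforward is then supported on the line $u=0$, so it vanishes unless $\ell=1$. For $\ell=1$, say with $b=0$, it is a rational multiple of the class of that line, and the multiple does not depend on the torus action. The curve lies in $P\setminus\Delta_2$, which is the total space of $\cO(-1)\oplus\cO$ with $\Delta_1$ as a fibre. So the invariant is that of $\V_1^{-1}$.

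If $a=b$, then $\ell\geq2$, and the pushforward vanishes unless $\ell=2$. It is then a rational multiple of $[\C^2]$, which can be computed over $u\neq0$. There $P$ is a trivial family of projective lines with two sections. So the invariant is that of $\V_2^0$. Now use (\ref{eq:cap}). \qed

\medskip
The Cauchy identities \cite[I.5]{Mac} give, for $(t_1,t_2)=(i,-i)$,
\begin{equation}\label{eq:edge}
\E=\sum_{\lambda,\mu,\eta}s_{\lambda'/\eta}(\bq)\,s_{\mu'/\eta}(\bq)\,s_\lambda(\p)\,s_\mu(\p').
\end{equation}
Up to framing, these coefficients form the two-leg topological vertex of \cite{AKMV}.

\subsection{The degeneration.}
Let $r_v$ be the number of branches of nodes that lie on $C_v$. Take a copy of $\V^{r_v-2}_{r_v}$ for each component, with its degree $d$ part multiplied by $Q_v^d$, and a copy of $\E$ for each node. Glue them according to the dual graph of $C$, and call the result $\GW_C(t_1,t_2)$. Its logarithm is the sum of the terms in which the glued domain is connected.

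\begin{prop}\label{prop:glue}
If the normal data of $C\subset Y$ are linearly $(\beta,g)$-rigid, then
\[
N_{g,\beta}=[\hbar^{2g-2}Q^\beta]\log\GW_C(1,1).
\]
\end{prop}

\pf Let $\mathcal Y=\operatorname{Spec}_Y\cO_Y[\tau,I_C/\tau^2]$. This is the deformation to the normal cone of $C$, after a base change of order two. Its fibre over $\tau\neq0$ is $Y$, and its fibre over $0$ is the total space of $\N$. Near a node it is the hypersurface $xy=\tau^2u$ in the coordinates $x,y,u,w,\tau$, where $z=\tau^2w$.

Let $\mathcal W$ be the blowup of $\mathcal Y$ along the planes $\N_p=\{x=y=\tau=0\}$. In the chart $x=\tau x'$, $y=\tau y'$, the equation becomes $u=x'y'$. In the chart $y=xy''$, $\tau=x\tau'$, it becomes $y''=\tau'^2u$. The third chart is symmetric to the second. So $\mathcal W$ is smooth and its central fibre $\mathcal W_0$ is reduced. This fibre is the transverse union of two smooth 3-folds: the total space of $\nu^*\N$, and a disjoint union of copies of $P$, one for each node. The divisors $\Delta_1,\Delta_2$ are identified with the two fibres of $\nu^*\N$ over the node, by means of the coordinates $(u,w)$.

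Consider Li's stack of genus $g$ stable maps to expansions of the fibres of $\mathcal W$ \cite{Li}. Projection and stabilization map it to the stack of stable maps to $Y$. Let $\mathcal M$ be the preimage of $\M_g(C,\beta)$. It is open and closed by Lemma \ref{lem:bal}, and its fibre over $\tau\neq0$ is $\M_g(C,\beta)$.

We claim that $\mathcal M$ is proper over the $\tau$-line. A point of $\mathcal M$ over $\tau=0$ projects to a map to the total space of $\N$, that is, to a pair $(f,\sigma)$. Each junction $D$ of $f$ maps to a single conic in $P$, with degrees $a_D$ and $b_D$ on $\Delta_1$ and $\Delta_2$. If $u(D)\neq0$, the conic is smooth and $a_D=b_D$. So $\sigma$ is balanced, and hence zero. All maps in $\mathcal M$ therefore land in the preimage of the closed subscheme $C\times\C\subset\mathcal Y$, and this preimage is projective over the $\tau$-line. Their degrees are bounded, because a curve class in $P$ is determined by its degrees on $\Delta_1$ and $\Delta_2$. The claim follows.

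The construction of the virtual class, and the formula of \cite{Li} that splits it on the central fibre, are local on the moduli stack. Properness of the target is needed only to make that stack proper, so the degeneration formula applies to $\mathcal M$. (Compare the use of open targets in \cite{GPS}.) It expresses $N_{g,\beta}$ as a sum of virtual degrees of fibre products of spaces of relative maps to the components of $\mathcal W_0$. Each term is weighted by the product of the contact orders, divided by the number of symmetries.

These fibre products are proper. The diagonal $\C^*$ acts on them, scaling $\nu^*\N$ and acting on $P$ as above. So we may compute their degrees by virtual localization \cite{GP}, with $t_1=t_2=1$. Each contact point contributes the class $t_1t_2$ of the diagonal of $\C^2\times\C^2$, which completes the pairing $\langle\ ,\ \rangle$. Each copy of $P$ contributes $\E$. For the scaling action, the series of a rank two bundle depends only on its degree \cite[Section 2.2]{BP3}. On the normalization of $C_v$, the degree of $\nu^*\N$ is $r_v-2$, so this component contributes $\V^{r_v-2}_{r_v}$. \qed

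\medskip
\noindent\textsc{Proof of Theorem \ref{thm:one}:} Rigidity follows from Proposition \ref{prop:one} and Lemma \ref{lem:bal}, and Proposition \ref{prop:glue} applies. Here $\GW_C$ is $\V^0_2$ glued to $\E$ at both ends. By (\ref{eq:cap}) and Lemma \ref{lem:edge}, the connected pieces are discs and cylinders. A connected domain therefore has a single contact order $k$, and contains some number $m\geq1$ of cylinders from $\V^0_2$. It is either a chain closed off by two discs or a necklace. A chain contributes $\gamma_k^2Q^{km}/k$. A necklace has cyclic symmetry of order $m$ and contributes $Q^{km}/m$. Summing over $km=d$ gives the formula. \qed

\medskip
\noindent\textsc{Proof of (\ref{eq:main}):} We first show that $N_{0,\beta}$ is the same for all $Y$ in which $C$ is $(\beta,0)$-rigid. Let $M=\M_0(C,\beta)$, with universal curve $\pi$ and universal map $f$. Siebert's formula \cite{Si} for the virtual class is
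\[
[M]^{vir}=\big\{c(R\pi_*f^*T_Y)^{-1}\cap c_F(M/\mathfrak M_0)\big\}_0 ,
\]
where $c_F$ is Fulton's canonical class relative to the stack of prestable curves. This class does not involve $Y$. For any sufficiently ample $H$ on $C$, two general sections of $T_Y|_C\otimes H$ are everywhere independent. As $K_Y|_C$ is trivial, $T_Y|_C$ is then an extension of $H^{2}$ by $H^{-1}\oplus H^{-1}$. So $c(R\pi_*f^*T_Y)$ does not depend on $Y$ either.

By Lemma \ref{lem:real} we may thus assume that $C$ has the normal data (\ref{eq:model}). By Propositions \ref{prop:model} and \ref{prop:glue}, $N_{0,\beta}$ is the value at $(1,1)$ of
\[
F(t_1,t_2)=[\hbar^{-2}Q^\beta]\log\GW_C(t_1,t_2).
\]
Each 3-fold used to build $\GW_C$ is the product of a surface, on which $t_1$ acts, and a line with weight $t_2$. In genus 0, the space of connected maps with $\ell$ contact points is the product of that line and a space of virtual dimension $\ell-1$. Its invariant therefore lies in $\Q\,t_1^{1-\ell}t_2^{-1}$. A connected domain of genus 0 is glued from $m$ such pieces at $m-1$ points. Its term is a rational multiple of
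\[
t_1^{\,m-2(m-1)}\,t_2^{-m}\,(t_1t_2)^{m-1}=t_1/t_2 .
\]
Hence $F(i,-i)=-N_{0,\beta}$.

By Lemma \ref{lem:vertex}, equation (\ref{eq:edge}) and the orthonormality of Schur functions, we have $\GW_C(i,-i)=Z_C$ with $q=e^{i\hbar}$. So $[Q^\beta]\log Z_C=-N_{0,\beta}\hbar^{-2}+O(1)$. Since $(1-q)^2=-\hbar^2+O(\hbar^3)$, this proves (\ref{eq:main}). \qed

\subsection{Integrality.}
To finish the proof of Theorem \ref{thm:main} we use two results of Mellit \cite{Me}. We write $\Exp$ for the plethystic exponential and put $S=-(1-q)(1-t)$. A series is \emph{admissible} if it equals $\Exp[\Phi/S]$, where $\Phi$ has no constant term and its coefficients are polynomials in $q,t$. Let $(\ ,\ )^S$ be the Hall product modified by $(\p_\mu,\p_\mu)^S=(\p_\mu,\p_\mu)\,\p_\mu[S]$, and let $\tilde H_\lambda$ be the modified Macdonald polynomials. Mellit proves the following.
\begin{enumerate}
\item[(a)] The kernel $\sum_\lambda Q^{|\lambda|}\prod_{j=1}^n\tilde H_\lambda[X_j]\big/(\tilde H_\lambda,\tilde H_\lambda)^S$ of Hausel, Letellier and Rodriguez-Villegas is admissible.
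\item[(b)] Contracting two sets of variables of an admissible series by $(\ ,\ )^S$ gives an admissible series, provided every nonconstant term has positive degree in the remaining variables and each such degree contains finitely many terms.
\end{enumerate}

Take the kernel (a), with $n=r_v$ and $Q=Q_v$, for each component. Take $\Exp[\varepsilon(X+X'+XX')/S]$ for each node, where $\varepsilon$ is an auxiliary variable. Contracting according to the dual graph gives an admissible series, by (b). The coefficient of each $Q^\beta$ is a polynomial in $\varepsilon$, so we may set $\varepsilon=1$.

Now set $t=q^{-1}$ and use the variables $\p_m=\p_m[X]/(q^{-m/2}-q^{m/2})$. In these variables $(\ ,\ )^S$ is the Hall product, and $\tilde H_\lambda$ has the standard specialization $s_\lambda(\p)/s_\lambda(\bq)$. The component and node factors become those of Lemma \ref{lem:vertex} and (\ref{eq:edge}), with the conjugations removed. Their contraction is $Z_C$. Hence
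\[
\log Z_C=\sum_\beta\sum_{k\geq1}\frac{\Phi_\beta(q^k)}{k\,(q^k-2+q^{-k})}\,Q^{k\beta}
\]
for some Laurent polynomials $\Phi_\beta$. By the hook formula, $s_\lambda(\bq)$ is a unit of $\Z((q^{1/2}))$. So $Z_C$ and its plethystic logarithm have coefficients in this ring, and $\Phi_\beta$ has integer coefficients. Multiplying by $(1-q)^2$ and letting $q\to1$ gives (\ref{eq:inst}) with $n_\beta=\Phi_\beta(1)\in\Z$. \qed

\section{Explicit computations and an example on the quintic}\label{sec:ex}

\subsection{Double covers.}
Put $\zeta=q^{-1/2}-q^{1/2}$. Then $s_{(1)}(\bq)=\zeta^{-1}$ and $s_{(2)}(\bq)=\zeta^{-2}/(1+q)$, and
\begin{gather*}
R_{\lambda\emptyset}=1,\qquad R_{(1)(1)}=1+\zeta^2,\qquad R_{(2)(1)}=1+(1+q)\zeta^2,\\
R_{(2)(2)}=1+(1+q)^2(\zeta^2+\zeta^4).
\end{gather*}
For the partition $(1,1)$, replace $q$ by $q^{-1}$. If $C$ is irreducible with $\delta$ nodes, then
\[
Z_C=1+\zeta^{-2}(1+\zeta^2)^\delta\,Q+\zeta^{-4}\left(\tfrac12+(\tfrac18+2\delta)\zeta^2+O(\zeta^4)\right)Q^2+\cdots .
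\]
So $N_{0,2}=\delta+\frac18$. This agrees with the direct count, in which double covers of the normalization give $\frac18$ and each node gives one immersed chain of length two.

Next let $C$ consist of a smooth curve $C_0$ meeting each of $n$ disjoint smooth curves $C_1,\dots,C_n$ once, and let $\beta=2[C_0]+[C_1]+\dots+[C_n]$. Then
\[
[Q^\beta]\log Z_C=\zeta^{-4}\left((1+q)^{n-2}+(1+q^{-1})^{n-2}-2^{n-1}\right),
\]
so that
\[
N_{0,\beta}=2^{n-4}(n-1)(n-2).
\]
For $n=1,2,3$ we get $0,0,1$. This matches the ADE method of \cite{BKL}, since $\beta$ is not a root of $A_2$ or $A_3$ and is the highest root of $D_4$. For $n=4$ we get $6$. This class has degree six, and it is the first one beyond the range of \cite[Remark 3.4]{BKL}.

\subsection{A plane cubic on a quintic.}
We now prove Theorem \ref{thm:ex}. Let $C=\{x_3=x_4=\phi=0\}\subset\P^4$ be an irreducible plane cubic with node $p$, and let $H$ be its hyperplane bundle.

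\begin{lem}\label{lem:quintic}
All normal data on $C$ with $\nu^*\N$ trivial or isomorphic to $\cO(1)\oplus\cO(-1)$ occur on a smooth quintic threefold.
\end{lem}

\pf The summands of $\nu^*(\N^\vee\otimes H)$ have degree at least two, so $\N^\vee\otimes H$ is globally generated. Choose $\iota_1:\N\to H^3$ with kernel $L_p$ at $p$, and choose general $\iota_2,\iota_3:\N\to H$. Together they drop rank in codimension two, so they embed $\N$ as a subbundle of $N_{C/\P^4}=H^3\oplus H\oplus H$. The quotient is $H^5$. Since $C$ is projectively normal, the quotient map is given by forms $(G,A,B)$ of degrees $2,4,4$. Here $G|_C$ is proportional to $\iota_2\wedge\iota_3\neq0$. Also $A$ and $B$ do not both vanish at $p$, because $\iota_1(p)\neq0$.

The quintic $G\phi+Ax_3+Bx_4=0$ is therefore smooth along $C$ and induces the given normal data. Add to it a general quintic form in $I_C^2$. By Bertini's theorem the result is smooth off the plane. A singular point in the plane would lie off $C$ and satisfy $G=A=B=0$. There is no such point, since $A$ and $B$ have been changed by general multiples of $\phi$. \qed

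\medskip
Construct $\N$ by gluing the fibres of $\cO(1)\oplus\cO(-1)$ at $0$ and $\infty$, so that $\det\N$ is trivial and the two fibres of $\cO(1)$ give distinct lines in $\N_p$. Let $L_p$ be a third line. Let $Y$ be a smooth quintic with these normal data.

A section $\sigma$ of $f^*\N$ lies in the pullback of $\cO(1)$ on each noncontracted component. If it is balanced, then at each junction it lies in two of the three lines, so it vanishes there. On a component of degree one it then has two zeros, so it vanishes identically. Hence $C$ is super-rigid.

Let $f_0\in\M_0(C,4)$ consist of the double cover of $\P^1$ branched at $0$ and $\infty$, with a tail of degree one attached at each ramification point along the opposite branch of the node.

\begin{lem}\label{lem:f0}
The map $\M_0(C,4)\to\M_0(Y,4[C])$ is an open immersion away from $f_0$. At $f_0$ the source is smooth of dimension two, and the target has a tangent space of dimension three.
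\end{lem}

\pf Let $\sigma\neq0$ be a balanced section satisfying $(*)$. Take a component, of degree $e$, on which it is nonzero. There $\sigma$ has $e$ zeros, which include all points over $0$ and $\infty$. So $e\geq2$. If every junction through a point over $0$ had branches of only one kind, then $(*)$ would place all $e$ zeros over $0$, which is impossible. The same holds at $\infty$. So the component is joined to another noncontracted component on each side, and these two are distinct because the genus is zero.

In degree four this forces $e=2$, total ramification at $0$ and $\infty$, and two tails of degree one. Stability rules out contracted components. Thus $f=f_0$, and $\sigma$ is unique up to scale. The first assertion now follows from Lemma \ref{lem:bal}.

Consider a deformation of $f_0$ inside $C$, near a node $\xi\eta=\epsilon$ where $y=\eta$ on the original tail. The function $y$ vanishes where $\xi\neq0$, and its coefficient of $\xi^{-1}$ there is a unit times $\epsilon$. So $\epsilon=0$, and both nodes persist. The deformations are therefore those of a double cover $h$ of $\P^1$ with marked points over $0$ and $\infty$. These are unobstructed, because $H^1(h^*T_{\P^1}(-2))=0$, and they have dimension two.

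A first order deformation in $Y$ gives a section $\sigma$ as in the proof of Lemma \ref{lem:bal}, and it stays inside $C$ exactly when $\sigma=0$. By Lemma \ref{lem:tail} with $e=2$, a nonzero $\sigma$ does occur. So the tangent space has dimension three. \qed

\medskip
\noindent\textsc{Proof of Theorem \ref{thm:ex}:} By Lemma \ref{lem:quintic}, some quintic induces the normal data (\ref{eq:model}) on $C$. Let $Y_\tau$ be the pencil joining $Y=Y_0$ to it. By Lemma \ref{lem:open}, $C$ is $(4,0)$-rigid in $Y_\tau$ for all small $\tau\neq0$. Its contribution there is $\sum_{k|4}k^{-3}$, by Proposition \ref{prop:glue} and the computation in the proof of Theorem \ref{thm:one}.

Let $\tau$ range over a small disc. The moduli space of maps to the $Y_\tau$ contains the constant family with fibre $\M_0(C,4)$. Near each point of $\M_0(C,4)$ other than $f_0$ the two coincide, by Lemma \ref{lem:f0}, flatness of the constant family, and Nakayama's lemma. In a chart at $f_0$, the moduli space is cut out of $\C^3\times\C_\tau$ by three equations, since the virtual dimension is zero. The constant family is a smooth hypersurface $\epsilon=0$ in this chart. So the equations have the form
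\[
\epsilon\kappa_1=\epsilon\kappa_2=\epsilon\kappa_3=0 .
\]
A point of the hypersurface is a zero of $\kappa=(\kappa_1,\kappa_2,\kappa_3)$ exactly when rigidity fails there. Thus the origin is the only zero of $\kappa$ on the hypersurface.

Suppose that the covers of $C$ form an open subset of $\M_0(Y,4[C])$. Then the origin is an isolated zero of $\kappa|_{\tau=0}$. For small $\tau\neq0$, the map $\kappa$ therefore has a finite nonempty set of zeros near the origin, all with $\epsilon\neq0$. These are isolated points of the moduli space for $Y_\tau$ which are not covers of $C$, and each has positive virtual degree. By deformation invariance, the contribution of $C$ in $Y$ is $\sum_{k|4}k^{-3}$ plus these degrees. \qed

\end{document}
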